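\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Pb}{P_{\rm b}}
\newcommand{\PB}{P_{\rm B}}
\newcommand{\one}{\mathbf 1}

\title{From bit-MAP to block-MAP decoding of Reed-Muller codes with an almost constant loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudekar, Kumar, Mondelli, Pfister and Urbanke showed that a Reed-Muller code of constant rate and length $N$ has vanishing block error probability $\PB$ on a binary memoryless symmetric (BMS) channel whenever its bit error probability $\Pb$ is $O(N^{-\delta})$. They also outlined an extension to $\Pb=O(2^{-(\log N)^{1/2+\delta}})$. The capacity theorems proved since then require a gap to capacity, and so do not compare the two probabilities inside the decoding transition.

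We prove that
\[
\PB\le 2^{O(\log^*N)}\,\Pb+2^{-N^{1/2-o(1)}}
\]
uniformly over all BMS channels, where $\log^*$ is the iterated logarithm. No gap to capacity is assumed. As a consequence, the block-MAP transition on the binary symmetric channel has width at most $2^{O(\log^*N)}/\sqrt N$, which is within a factor $2^{O(\log^*N)}$ of the best possible. Instead of a union bound, the proof finds a very short description of the approximate location of a sparse error pattern, and then moves capacity away from that location.
\end{abstract}

\begin{IEEEkeywords}
RM codes, bit-MAP threshold, block-MAP threshold, generalized Hamming weights, finite-length scaling.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

The Reed-Muller (RM) code $\RM(n,v)$ consists of the evaluations on $\F^n$ of the polynomials of degree at most $v$. It has length $N=2^n$ and minimum distance $d=2^{n-v}$. Arguments based on the symmetry of these codes naturally control the bit error probability $\Pb$, and a further step is needed to reach the block error probability $\PB$. This was already the case in the proof that RM codes achieve capacity on the binary erasure channel (BEC)~\cite{KKMPSU}.

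For general binary memoryless symmetric (BMS) channels, such a step was supplied by Kudekar, Kumar, Mondelli, Pfister and Urbanke~\cite{KKMPU}. Using a union bound over low-weight codewords, they proved that $\Pb=O(2^{-\delta n})$ implies $\PB\to0$, and they outlined how to weaken the hypothesis to $\Pb=O(2^{-n^{1/2+\delta}})$. Better weight estimates are now available~\cite{SS,HSS}, but no union bound of this kind can get past $2^{-c\sqrt n}$ (see Remark~\ref{rmk:barrier}). A criterion for general linear codes on the BEC was given in~\cite{PSZ}.

RM codes are now known to achieve capacity on every BMS channel. Reeves and Pfister~\cite{RP} proved this for the bit error, and Abbe and Sandon~\cite{AS} for the block error. The recent bound of Pfister~\cite{Pf} gives $\PB\to0$ when the gap to capacity is a large enough multiple of $(\log n)/\sqrt n$. On the BEC, a gap of $N^{-1/2+o(1)}$ is enough~\cite{BEC}. Hassani, Kudekar, Ordentlich, Polyanskiy and Urbanke~\cite{HKOPU} showed, again from the weight distribution, that the block-MAP transition on the BEC and on the binary symmetric channel (BSC) has width $N^{-1/2+o(1)}$. These results leave open the possibility that, close to the threshold, the decoder fails while getting only a fraction $2^{-\sqrt n}$ of the bits wrong.

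In this paper we rule this out. On every BMS channel with capacity at least $R-O(1/\sqrt n)$, where $R$ is the rate, a decoding failure affects at least a fraction $2^{-O(\log^*N)}$ of the bits, apart from an event of probability $2^{-N^{1/2-o(1)}}$. On worse channels $\Pb$ is bounded away from $0$. Hence the polynomial decay assumed in~\cite{KKMPU} can be replaced by $\Pb=o(K^{-\log^*N})$ for a constant $K$.

The idea is the following. Suppose that sparse errors occur, and imagine that their approximate location is known in advance. Small sets support subcodes of reduced rate, so we can degrade the channel at that location, improve it much less elsewhere, and still decode. But degrading the channel where errors already occur creates uncertainty, which is a contradiction. In reality the location depends on the noise, and the argument survives only if the location can be described with very few bits. Most of the work goes into constructing such a description.

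Section~\ref{sec:main} states the result and derives it from two lemmas. Section~\ref{sec:proofs} proves the lemmas and the application to the BSC. Section~\ref{sec:concl} describes what remains open.

\section{Main Result}\label{sec:main}

Logarithms and information quantities are in base $2$, and $h_2$ is the binary entropy function. We write $\log^*N$ for the number of times that $\log$ must be applied to $N$ to obtain a value at most $1$. A binary vector $f$ is identified with its support, so $|f|$ is its weight.

Fix $\rho\in(0,1/2)$. Throughout, the code is $\RM(n,v)$ and its rate $R$ lies in $[\rho,1-\rho]$. The letters $c$ and $C$ denote positive constants that depend only on $\rho$ and may change from line to line. In particular, $|v-n/2|\le C\sqrt n$ and $d=N^{1/2+o(1)}$.

A uniform codeword $X$ is sent over a BMS channel $W$ of capacity $\capa(W)$, and $Y$ is received. We denote by $\Pb$ the bit error probability of the bit-MAP decoder and by $\PB$ the block error probability of the block-MAP decoder.

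\begin{theorem}[From bit-MAP to block-MAP]\label{th:main}
There is a constant $K=K(\rho)$ such that, for every RM code with rate in $[\rho,1-\rho]$ and every BMS channel,
\begin{equation}\label{eq:main}
\PB\le K^{\log^*N}\,\Pb+n\,2^{-d/n^4}.
\end{equation}
In particular, along any sequence of such codes and any sequence of BMS channels, $\Pb=o(K^{-\log^*N})$ implies $\PB\to0$.
\end{theorem}

\begin{corollary}[Width of the transition on the BSC]\label{cor:bsc}
Fix $\epsilon\in(0,1/2)$, and let $\PB(p)$ refer to the $\mathrm{BSC}(p)$. For all sufficiently large $N$, if $0<p<p'<1/2$, $\PB(p)\ge\epsilon$ and $\PB(p')\le1-\epsilon$, then
\[
p'-p\le \frac{K^{\log^*N}}{\sqrt{\epsilon N}}.
\]
\end{corollary}

For crossover probabilities bounded away from $0$, the width cannot be $o(N^{-1/2})$, since a change of $o(N^{-1/2})$ in $p$ moves the law of the noise by $o(1)$ in total variation. The additive term in~\eqref{eq:main} cannot be dropped either: on a BEC with erasure probability tending to $0$, the ratio $\PB/\Pb$ tends to $N/d$.

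\begin{remark}[The barrier for union bounds]\label{rmk:barrier}
Fix $z\in(1-R,1)$. The Bhattacharyya parameter of a BSC of capacity $R$ lies in this range. For small $c$ and $j=\lfloor c\sqrt n\rfloor$, the subcode supported on a subcube of codimension $j$ has rate larger than $1-z$ by a constant. Erase each bit of that subcube with probability $z$, and send the other bits noiselessly. Then $\Pb\le2^{-j}$ and $\PB\to1$, although every coordinate has Bhattacharyya parameter at most $z$. A union bound based on $z$ and the weight distribution applies to this channel too, so it cannot yield a factor below $2^{c\sqrt n}$.
\end{remark}

As in~\cite{KKMPU}, we study the randomized block-MAP decoder. Let $X'$ be drawn from the posterior distribution given $Y$, conditionally independently of $X$, and let $F=X+X'$ be the error pattern. Then
\begin{equation}\label{eq:rand}
\PB\le\PP(F\ne0),\qquad \E|F|\le2N\Pb .
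\end{equation}
The first inequality holds because MAP decoding is optimal, and the second because $2p(1-p)\le2\min(p,1-p)$. The theorem follows from two lemmas, both proved in Section~\ref{sec:proofs}.

\begin{lemma}[Bit errors above capacity]\label{lm:converse}
There is a constant $A=A(\rho)$ such that, for large $n$, if $\capa(W)\le R-A/\sqrt n$, then $\Pb\ge c$.
\end{lemma}

\begin{lemma}[Sparse errors do not count]\label{lm:sparse}
There is an integer $K_0=K_0(\rho)$ with the following property. Suppose that $\capa(W)\ge R-A/\sqrt n$. Let $\Lambda$ be an integer with $K_0\log^*N\le\Lambda\le n$, and put $w=2^{-\Lambda}N$. Then
\[
\PP(w/2<|F|\le w)\le2^{-w/n^4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\PB\le N\Pb$, bounded values of $n$ are covered by taking $K$ large. By Lemma~\ref{lm:converse}, so is the case $\capa(W)\le R-A/\sqrt n$. Otherwise, put $w_0=2^{-K_0\log^*N}N$. A nonzero $F$ has weight at least $d$, so summing Lemma~\ref{lm:sparse} over the powers of two $w\in[d,w_0]$ gives
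\begin{equation}\label{eq:gap}
\PP(0<|F|\le w_0)\le n\,2^{-d/n^4}.
\end{equation}
By~\eqref{eq:rand} and Markov's inequality, $\PB\le n2^{-d/n^4}+2N\Pb/w_0$.
\end{proof}

\section{Proof of Lemmas and Extensions}\label{sec:proofs}

From now on $n$ is large. We use without comment the standard estimates for binomial probabilities.

\subsection{Subcodes and closures}

For $T\subseteq\F^n$, let $k_s(T)$ be the dimension of the subcode of $\RM(n,s)$ supported on $T$. Define
\[
\lambda(T)=R|T|-k_v(T).
\]
Since $k_v$ is supermodular, $\lambda$ is submodular.

For $J\subseteq[n]$, a \emph{$J$-subcube} is obtained by fixing the coordinates outside $J$. Let $L$ be a $J$-subcube, identified with $\F^m$ where $m=|J|$, and let $T\subseteq L$. We write $R_s$ for the rate of $\RM(m,s)$, $k^L_s(T)$ for the dimension of its subcode supported on $T$, and $r_s(T)$ for the dimension of its projection onto $T$. Put
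\[
\mu(T)=\max_s\,\bigl(R_s|T|-k_s^L(T)\bigr).
\]
Once $s\ge0$ is chosen, the \emph{closure} $\overline T$ is the set of common zeros in $L$ of the polynomials of degree at most $s$ that vanish on $T$. A set equal to its closure is \emph{closed}.

For large $m$ and every $\gamma\in[2^{-m/10},1]$, some $s$ satisfies $\gamma\le R_s\le5\gamma$. Indeed, the least $s$ with $R_s\ge\gamma$ is at least $m/4$, and $R_s/R_{s-1}\le(m+1)/s$.

\begin{lemma}[Dimensions of subcodes]\label{lm:alg}
The following hold.
\begin{enumerate}
\item[(a)] $\lambda(T)\ge0$, and $k_{s+1}(T)-k_s(T)\le C|T|/\sqrt n$ for $v\le s\le v+2\sqrt n$.
\item[(b)] If $T\subseteq L$, then $R_s|\overline T|\le r_s(T)\le R_s|T|+\mu(T)$.
\item[(c)] If $1\le m\le n/2$, then $\sum_L\mu(T\cap L)\le C\sqrt{n/m}\,\lambda(T)$, where $L$ ranges over the $J$-subcubes.
\item[(d)] If $|T|\le2^{n-j}$ for an integer $1\le j\le\sqrt n$, then $\lambda(T)\ge cj|T|/\sqrt n$.
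\end{enumerate}
\end{lemma}

The first inequality in (b) is due to Nie and Wang~\cite{NW}, and (d) is a consequence of Wei's theorem~\cite{Wei}.

\begin{proof}
The functions supported on $T$ form an ideal. In the graded lexicographic order, their leading monomials form an up-set with $|T|$ members, of which $k_s(T)$ have degree at most $s$. The density of an up-set in a level of the Boolean lattice is nondecreasing in the level. Hence $k_s(T)$ is a convex function of the rate of $\RM(n,s)$, equal to $0$ at rate $0$ and to $|T|$ at rate $1$. This gives (a), since consecutive rates differ by at most $1/\sqrt n$ and the rates concerned are at most $1-c$.

The same convexity, applied in $L$, gives
\begin{equation}\label{eq:concave}
R_s|T|-k^L_s(T)\ge\min(R_s,1-R_s)\,\mu(T)\ge0 .
\end{equation}
By duality, $r_s(T)=|T|-k^L_{m-s-1}(T)$ and $R_{m-s-1}=1-R_s$. Thus $R_s|T|\le r_s(T)\le R_s|T|+\mu(T)$. As $r_s(\overline T)=r_s(T)$, this proves (b).

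For (c), index the $J$-subcubes as $L_a$ with $a\in\F^{n-m}$, and order them by the distance $|a+a_0|$ from a center $a_0$. If a codeword vanishes on all subcubes preceding $L_a$, then its restriction to $L_a$ is a discrete derivative of order $|a+a_0|$, so it has degree at most $v-|a+a_0|$. Therefore
\[
k_v(T)\le\sum_a k^{L_a}_{v-|a+a_0|}(T\cap L_a).
\]
Average over $a_0$, and let $b\sim\mathrm{Bin}(n-m,1/2)$. Since $\E R_{v-b}=R$, inequality~\eqref{eq:concave} gives
\[
\lambda(T)\ge\E\min(R_{v-b},1-R_{v-b})\sum_L\mu(T\cap L).
\]
At least $c\sqrt m$ values of $s$ have $R_s\in[0.1,0.9]$, and $v-b$ takes each of them with probability at least $c/\sqrt n$. This proves (c).

Wei's theorem states that, among sets of a given size, $k_v(T)$ is maximized by an initial segment of the lexicographic order. A segment of size at most $2^{n-j}$ lies in a subcube of codimension $j$, and the subcode supported on that subcube is $\RM(n-j,v-j)$. The rate of this code is at most $R-cj/\sqrt n$, so (d) follows from~\eqref{eq:concave}.
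\end{proof}

A \emph{$\sigma$-sample} of a set contains each of its points independently with probability $\sigma$. The next lemma is a standard uniform deviation bound.

\begin{lemma}[Sampling]\label{lm:sample}
Fix $T\subseteq L$, let $S$ be a $\sigma$-sample of $L$, and let $\epsilon\in(0,1)$. Then
\[
\E\max_{G\ \mathrm{closed}}\Bigl[(1-\epsilon)|T\setminus G|-\sigma^{-1}|(T\setminus G)\cap S|\Bigr]\le\frac{r_s(T)\ln(e/R_s)}{\epsilon\sigma}.
\]
\end{lemma}

\begin{proof}
Put $r=r_s(T)$. For closed $G$, the set $T\cap G$ is the intersection of $T$ with the closure of at most $r$ points of $T$. The number of sets $T\setminus G$ is therefore at most
\[
\sum_{i\le r}\binom{|T|}{i}\le R_s^{-r}e^{R_s|T|}\le(e/R_s)^r.
\]
For each such set $D$ we have $\E\exp\bigl(\epsilon\sigma(1-\epsilon)|D|-\epsilon|D\cap S|\bigr)\le1$. Sum over $D$ and apply Jensen's inequality.
\end{proof}

\subsection{Transmission over unequal channels}

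For a BMS channel with uniform input, let $b\in[0,1]$ be the absolute value of the posterior mean of the $\pm1$-valued input. Its Bhattacharyya parameter is $z=\E\sqrt{1-b^2}$. We use the following standard bounds (see, e.g.,~\cite{RU}):
\begin{equation}\label{eq:std}
z^2\le1-\capa\le z,\qquad \max(\capa,1-z)\le\E b^2\le2(1-z).
\end{equation}

In this subsection, each coordinate $x\in\F^n$ has its own BMS channel. The next lemma is the hyperplane case of Pfister's argument~\cite{Pf}, which builds on~\cite{RP,AS}. It uses Finner's inequality~\cite{Finner}: if the $f_i\ge0$ are functions of independent variables, and the weights $\alpha_i$ of the functions that depend on any one variable sum to at most $1$, then $\E\prod_if_i^{\alpha_i}\le\prod_i(\E f_i)^{\alpha_i}$.

\begin{lemma}[Lowering the degree]\label{lm:square}
Fix the channels and a point $x$. Let $z_s$ be the Bhattacharyya parameter of the channel from $X_x$ to $(Y_y)_{y\ne x}$ when $X$ is uniform in $\RM(n,s)$. Then $z_{s-1}\le z_s^2$ for $1\le s\le n$.
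\end{lemma}

\begin{proof}
Let $X$ be uniform in $\RM(n,s-1)$. For each of the $N-1$ affine hyperplanes $H\ni x$, let $\ell_H$ be the likelihood ratio of $X_x=1$ against $X_x=0$ based on $Y_{H\setminus x}$. Let $z_H$ be the corresponding Bhattacharyya parameter. The projection of $\RM(n,s-1)$ onto $H$ equals the subcode of $\RM(n,s)$ supported on $H$. The decoder of $\RM(n,s)$ thus sees the same channel once it is told all bits outside $H$, and so $z_H\le z_s$.

By symmetry, $\E[\ell_H^{1/2}\mid X]=z_H$ for every codeword with $X_x=0$. Each $y\neq x$ lies in fewer than half of the hyperplanes. Finner's inequality with weights $2/(N-1)$ therefore shows that $\ell=\prod_H\ell_H^{1/(N-1)}$ satisfies $\E[\ell\mid X_x=0]\le z_s^2$. Likewise, $\E[\ell^{-1}\mid X_x=1]\le z_s^2$. By the Cauchy-Schwarz inequality, $z_{s-1}$ is at most the geometric mean of these two expectations.
\end{proof}

\begin{lemma}[Coding theorem for unequal channels]\label{lm:unequal}
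There is a constant $C_0=C_0(\rho)$ with the following property. Let $1\le t\le\sqrt n$ be an integer. Suppose that the channels have capacities $c_x\in[\rho/2,1-\rho/2]$, and that
\begin{equation}\label{eq:cut}
\sum_{x\in D}c_x\ge k_v(D)+\frac{C_0t}{\sqrt n}|D|\qquad\text{for all }D\subseteq\F^n .
\end{equation}
Then $H(X\mid Y)\le C2^{-2^t}N/\sqrt n$.
\end{lemma}

\begin{proof}
For $x\in D$, let $z_s(x,D)$ be the Bhattacharyya parameter of the channel from $X_x$ to $(X_{D^c},Y_{D\setminus x})$ when $X$ is uniform in $\RM(n,s)$. Put $s_0=v+t$. We claim that every nonempty $D$ contains a point $x$ with $z_{s_0}(x,D)\le1/2$.

Suppose that some $D$ does not, and order it arbitrarily. For the code $\RM(n,s)$, put $I_s=I(X;Y_D\mid X_{D^c})$. Let $O_x$ consist of $X_{D^c}$ and the outputs at the points of $D$ preceding $x$. By the chain rule,
\[
\sum_{x\in D}c_x-I_s=\sum_{x\in D}I(Y_x;O_x).
\]
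Both $Y_x$ and $O_x$ are BMS observations of $X_x$, and they are independent given $X_x$. If $b,b'$ are their absolute posterior means, then $I(Y_x;O_x)=1-\E h_2((1-bb')/2)$. This lies between $\frac12\E b^2\,\E b'^2$ and $\E b'^2$. By~\eqref{eq:std},
\[
c(1-z_s)\le I(Y_x;O_x)\le2(1-z_s),
\]
where $z_s$ is the Bhattacharyya parameter of $O_x$. We have $z_{s_0}\ge z_{s_0}(x,D)>1/2$, so Lemma~\ref{lm:square} gives
\[
1-z_{s_0+j}\le2^{-j}\ln(1/z_{s_0})\le2^{1-j}(1-z_{s_0}).
\]
Thus, for a suitable constant $j$, passing from $s_0$ to $s_1=s_0+j$ at least halves every $I(Y_x;O_x)$. It follows that $\sum_{x\in D}c_x\le2I_{s_1}-I_{s_0}$.

Now $I_{s_1}\le k_{s_1}(D)$. Also $I_{s_1}-I_{s_0}\le k_{s_1}(D)-k_{s_0}(D)$, as one sees by revealing the coset of the smaller subcode. By Lemma~\ref{lm:alg}(a), $\sum_{x\in D}c_x\le k_v(D)+Ct|D|/\sqrt n$. This contradicts~\eqref{eq:cut} if $C_0$ is large, and the claim is proved.

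We can therefore list the points as $x_1,\dots,x_N$ so that $z_{s_0}(x_i,D_i)\le1/2$, where $D_i=\{x_i,\dots,x_N\}$. Let $H_s$ denote $H(X\mid Y)$ for $\RM(n,s)$, and expand it by the chain rule in this order. The Bhattacharyya parameter of the $i$-th term is $z_s(x_i,D_i)$ times that of the channel at $x_i$, and the latter is at least $\rho/2$. By~\eqref{eq:std} and Lemma~\ref{lm:square}, for $1\le j\le s_0$,
\begin{equation}\label{eq:decay}
H_{s_0-j}\le\sum_iz_{s_0}(x_i,D_i)^{2^j}\le2^{2-2^j}\sum_iz_{s_0}(x_i,D_i)^2\le C2^{-2^j}H_{s_0}.
\end{equation}
For a suitable constant $j$, this gives $H_{s_0-j}\le H_{s_0}/2$. On the other hand, $H_{s_0}-H_{s_0-j}$ is at most the difference of the dimensions, hence at most $jN/\sqrt n$. So $H_{s_0}\le CN/\sqrt n$, and we conclude by taking $j=t$ in~\eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:converse}]
Revealing bits at random can only decrease $\Pb$, so we may assume that $\capa(W)=R-A/\sqrt n$. Then $H(X\mid Y)\ge AN/\sqrt n$. Reveal each bit with the probability $\alpha\le(A+C_0)/(\rho\sqrt n)$ that raises the capacity to $R+C_0/\sqrt n$. This lowers the conditional entropy by at most $\alpha\sum_xH(X_x\mid Y)\le\alpha Nh_2(\Pb)$. By Lemma~\ref{lm:unequal} with $t=1$, at most $CN/\sqrt n$ remains. Hence $h_2(\Pb)\ge\rho(A-C)/(A+C_0)$, which is at least $\rho/2$ for large $A$.
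\end{proof}

We also need to handle noise that is only nearly memoryless. The proof combines the usual telescoping argument for more capable channels~\cite{KM} with a change of measure.

\begin{lemma}[Perturbed noise]\label{lm:perturb}
Let the $W_x$ be BMS channels of capacity at least $\rho/2$, and let $0<\epsilon\le\rho/4$. There are BMS channels $V_x$ with $\capa(V_x)\ge\capa(W_x)-\epsilon$ such that, for any pair $(X,Y)$ with binary vector $X$,
\[
H(X\mid Y)\le H(X\mid Y^V)+C\epsilon^{-6}D\Bigl(P_{Y|X}\,\Big\|\,\prod_xW_x\,\Big|\,P_X\Bigr).
\]
Here $Y^V$ is the output of the channels $V_x$ with input $X$.
\end{lemma}

\begin{proof}
We work in nats and first consider one channel $W$. Put $\beta=\epsilon^2/9$. Let $W'$ be $W$ followed, with probability $\beta$, by the output symmetry of $W$. Let $V$ be $W'$ followed by an erasure with probability $\beta$. The total loss in capacity is at most $h_2(\beta)+\beta\le\epsilon$ bits.

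Write $I(\pi,Q)$ for the mutual information across a binary-input channel $Q$ with input law $\mathrm{Ber}(\pi)$. We claim that, with $\sigma=c\beta^3$,
\begin{equation}\label{eq:single}
I(\pi,V)\le I(\pi,Q)+\sigma^{-1}D(Q\|W\mid\pi)\qquad\text{for all }\pi,Q.
\end{equation}
By symmetry we may assume that $\pi\le1/2$. Let $Q'$ be $Q$ followed by the same processing that turns $W$ into $W'$, and let $\imath(x,y)$ be the information density of $(\pi,W')$. Then $I(\pi,Q)\ge I(\pi,Q')\ge\E_{Q'}\imath$ and $D(Q\|W\mid\pi)\ge D(Q'\|W'\mid\pi)$.

The likelihood ratios of $W'$ lie in $[\beta,1/\beta]$. So $\imath(1,\cdot)$ and $\imath(0,\cdot)$ take values in intervals of lengths $2/\beta$ and $2\pi/\beta$, respectively. Apply the variational formula for divergence and Hoeffding's lemma to each input. They show that the right side of~\eqref{eq:single} is at least $I(\pi,W')-\sigma\pi/\beta^2$. By concavity in $\pi$, we have $I(\pi,W')\ge c\pi$. With a small enough constant in $\sigma$, the right side is thus at least $(1-\beta)I(\pi,W')=I(\pi,V)$, as claimed.

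Now number the coordinates, draw $Y^V$ independently of $Y$ given $X$, and put $O_i=(Y_{<i},Y^V_{>i})$. By~\eqref{eq:single} and the convexity of divergence,
\begin{align*}
H(X\mid O_i,Y_i)-H(X\mid O_i,Y^V_i)&\le I(X_i;Y_i^V\mid O_i)-I(X_i;Y_i\mid O_i)\\
&\le\sigma^{-1}D\bigl(P_{Y_i|X,Y_{<i}}\,\|\,W_i\mid P_{X,Y_{<i}}\bigr).
\end{align*}
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Hints about the error pattern}

We now begin the proof of Lemma~\ref{lm:sparse}. Suppose, for a contradiction, that the event $\mathcal E=\{w/2<|F|\le w\}$ has probability larger than $2^{-w/n^4}$. \emph{Until that proof is complete, the law of $(X,X',Y)$ is conditioned on $\mathcal E$.} By taking $K_0$ large, we may assume that $\Lambda$, and hence $n$, exceeds any given constant.

A \emph{hint} is a finite-valued random variable $U$ computed from $F$ and from independent randomness. Its \emph{cost} is $I(U;F)/w$, and its \emph{prediction} is the vector $u$ with $u_x=\PP(F_x=1\mid U)$. Note that $\sum_xu_x\le w$ always holds. The \emph{miss} of $U$ at level $\tau$ is
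\[
\frac1w\,\E\sum_xu_x\one\{u_x<\tau\}.
\]
Our goal is a hint of cost at most $n^{-4}$ that has a small miss at level $2^{-\Lambda/2}$. Its level set $\{u\ge\tau\}$ plays the role of an approximate container for $F$, in the spirit of~\cite{BMS,ST}.

The next lemma is used both to shorten hints and to obtain the final contradiction. Let $\chi^+$ and $\chi^-$ denote the positive and negative parts of a vector $\chi$, and put
\[
\mathcal P=\Bigl\{\chi\in[-1,1]^{\F^n}:\ \sum_{x\in D}\chi_x\le\lambda(D)\text{ for all }D\Bigr\}.
\]

\begin{lemma}[Moving capacity]\label{lm:test}
There is a constant $C_1\ge1$ such that the following hold for every hint $U$ of cost at most $\theta$, where $n^{-4}\le\theta\le1$.
\begin{enumerate}
\item[(a)] For every function $\chi=\chi(U)$ with values in $\mathcal P$,
\[
\E\langle\chi^+,u\rangle\le C_1\E\langle\chi^-,u\rangle+C_1w\Bigl(\theta^{1/7}+\frac{\log\Lambda}{\sqrt n}\Bigr).
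\]
\item[(b)] There is a vector $g=g(U)$ with $u\le g\le C_1u$ and
\[
\E\int_0^\infty\lambda(\{x:g_x>y\})\,dy\le C\theta^{1/12}w.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be obtained from $Y$ by applying the output symmetry wherever $X_x=1$, and write $W_0,W_1$ for the two output laws of $W$. Before the conditioning on $\mathcal E$, the vector $Z$ has law $W_0^{\otimes N}$. Both before and after it, $(Z,F,U)$ is independent of $X$, and the joint law of $(X,X',Y,U)$ is invariant under the exchange of $X$ and $X'$. In particular,
\begin{equation}\label{eq:KL}
\mathcal D:=D(P_{Z|U}\|W_0^{\otimes N}\mid P_U)\le I(U;F)+\log\frac1{\PP(\mathcal E)}\le2\theta w .
\end{equation}

An extra look at the input through a $\mathrm{BSC}(1/4)$ raises the capacity of any BMS channel of capacity at most $1-\rho/2$ by at least a constant $\kappa\in(0,\rho/2]$. We may assume that $\epsilon:=\theta^{1/7}\le\kappa/4$, since otherwise (a) is trivial. Put
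\[
t=\lceil\log\Lambda\rceil,\qquad\nu=\epsilon+\frac{A+C_0t}{\sqrt n},\qquad a_x=\frac\kappa2\chi_x^+,\qquad b_x=\frac12\chi_x^-+\frac\nu\kappa\le1 .
\]
Given $U$, make the following choices independently for each $x$. Erase $Y_x$ with probability $a_x$. With probability $b_x$, add a look at $X'_x$ through a $\mathrm{BSC}(1/4)$. Call the result $Y^*$, and let $M$ be the set of erased points. We bound $H(X'\mid Y^*,U)$ from both sides.

\emph{Upper bound.} Let $W_x^*$ be the channel obtained from $W$ by these two operations. By the choice of $\kappa$,
\[
\capa(W_x^*)\ge R-\frac A{\sqrt n}-a_x+\kappa b_x=c_x+\epsilon,\qquad\text{where }c_x=R-\frac\kappa2\chi_x+\frac{C_0t}{\sqrt n}.
\]
The numbers $c_x$ lie in $[\rho/2,1-\rho/2]$, and they satisfy~\eqref{eq:cut} because $\chi\in\mathcal P$. Given $U$, the codeword $X'$ is uniform. By exchangeability and data processing, the divergence of $P_{Y^*|X',U}$ from $\prod_xW_x^*$ is at most $\mathcal D$ on average. For each value of $U$, apply Lemma~\ref{lm:perturb}, add erasures to the channels $V_x$ until their capacities equal $c_x$, and apply Lemma~\ref{lm:unequal}. Since $2^{-2^t}N\le w$, we obtain
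\begin{equation}\label{eq:upper}
H(X'\mid Y^*,U)\le C\epsilon^{-6}\mathcal D+Cw/\sqrt n\le Cw\bigl(\theta^{1/7}+n^{-1/2}\bigr).
\end{equation}

\emph{Lower bound.} Condition also on $X$. Then $X'$ is equivalent to $F$, and the extra looks become looks at $F$. Compare their law with the law they have when $F=0$. As $D(\mathrm{Ber}(3/4)\|\mathrm{Ber}(1/4))<1$, they carry at most $\E\langle b,F\rangle$ bits about $F$. Therefore
\[
H(X'\mid Y^*,U)\ge I(F;Z_M\mid U,M,Z_{M^c})-\E\langle b,F\rangle .
\]
This mutual information is the difference of two conditional divergences of $Z_M$ from $W_0^{\otimes M}$. The first is conditioned on $(F,U,M,Z_{M^c})$, and by convexity and superadditivity it is at least $\E\sum_{x\in M}D(P_{Z_x|F}\|W_0)$. The second is conditioned on $(U,M,Z_{M^c})$, and by the chain rule it is at most $\mathcal D$.

If $F_x=1$, then exchanging $X$ and $X'$ applies the output symmetry to $Z_x$. Hence the law $P=P_{Z_x|F}$ is invariant under that symmetry, and
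\[
D(P\|W_0)=\tfrac12\bigl(D(P\|W_0)+D(P\|W_1)\bigr)\ge\log(1/z)\ge c .
\]
Here $z$ is the Bhattacharyya parameter of $W$, and we used Jensen's inequality and~\eqref{eq:std}. Thus
\[
H(X'\mid Y^*,U)\ge c\,\E\langle a,u\rangle-\E\langle b,u\rangle-\mathcal D .
\]
Together with~\eqref{eq:KL} and~\eqref{eq:upper}, this proves (a).

For (b), fix the value of $U$. By the minimax theorem,
\[
\max_{\chi\in\mathcal P}\bigl(\langle\chi^+,u\rangle-C_1\langle\chi^-,u\rangle\bigr)
=\max_{\chi\in\mathcal P}\ \min_{u\le g\le C_1u}\langle\chi,g\rangle
=\min_{u\le g\le C_1u}\ \max_{\chi\in\mathcal P}\langle\chi,g\rangle .
\]
Take a minimizing $g$, and list the points as $x_1,x_2,\dots$ in decreasing order of $g$. Define the greedy vector~\cite{Edmonds} by
\[
\chi_{x_i}=\lambda(\{x_1,\dots,x_i\})-\lambda(\{x_1,\dots,x_{i-1}\})\in\{R,R-1\}.
\]
It lies in $\mathcal P$ because $\lambda$ is submodular, and $\langle\chi,g\rangle=\int_0^\infty\lambda(\{g>y\})\,dy$. Now take expectations, apply (a), and use $(\log\Lambda)/\sqrt n\le n^{-1/3}\le\theta^{1/12}$.
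\end{proof}

\subsection{A first hint}

We need a crude bound on the entropy of sparse vectors in a coset of a high-rate RM code. It uses an inequality of Samorodnitsky~\cite{Sam,HSS}: for any binary linear code $\mathcal C$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:sam}
\log\sum_{f\in\mathcal C}(2^\varepsilon-1)^{|f|}\le H(X\mid Y),
\end{equation}
where, in this inequality only, $X$ is uniform in $\mathcal C$ and $Y$ is its output on the $\mathrm{BEC}(\varepsilon)$.

\begin{lemma}[Entropy in a coset]\label{lm:coset}
Let $m=\lfloor n/200\rfloor$ and $0\le s\le m/2+C\sqrt{m\log\Lambda}$. Every random vector $\xi$ taking values in a fixed coset of $\RM(m,s)$ satisfies $H(\xi)\le C(\log\Lambda)\,\E|\xi|+2^{m-\Lambda}$.
\end{lemma}

\begin{proof}
We can choose $\varepsilon=\Lambda^{-C}$ so that $R_{s+t}\le1-2\varepsilon$ for all $t\le\sqrt m$. Take $t=\lceil\log(\Lambda/\varepsilon)\rceil\le\sqrt m$. By the area theorem~\cite{RU}, the extrinsic erasure probability of a bit of $\RM(m,s+t)$ on the $\mathrm{BEC}(\varepsilon)$ is at most $R_{s+t}/(1-\varepsilon)\le1-\varepsilon$. By Lemma~\ref{lm:square}, for $\RM(m,s)$ it is at most $(1-\varepsilon)^{2^t}\le2^{-\Lambda}$. So the right side of~\eqref{eq:sam} is at most $2^{m-\Lambda}$.

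Put $y=2^\varepsilon-1$. The function $y^{|f|}$ has a nonnegative Fourier transform, so its sum over a coset is at most its sum over the code. Gibbs' inequality now gives $H(\xi)\le\log(1/y)\,\E|\xi|+2^{m-\Lambda}$.
\end{proof}

\begin{lemma}[First hint]\label{lm:first}
There is a hint of cost at most $\theta_*:=\max(n^{-4},\Lambda^{-400})$ whose miss at level $2^{-\Lambda/4}$ is at most $1/8$.
\end{lemma}

\begin{proof}
Fix disjoint sets $J_1,\dots,J_{200}\subseteq[n]$, each of size $m=\lfloor n/200\rfloor$. We construct hints of the form $(\Xi,B)$, where $B\subseteq\F^n$ and
\begin{equation}\label{eq:common}
I(\Xi;F)\le\Lambda^{-401}w .
\end{equation}
At stage $j$, the \emph{local cost} of such a hint is $w^{-1}\sum_QH(B\cap Q\mid\Xi)$, where $Q$ ranges over the $(J_1\cup\dots\cup J_j)$-subcubes. The cost of the hint is at most its local cost plus $\Lambda^{-401}$.

\emph{Stage 2.} Put $\varrho=\lfloor(n-m)/2-15\sqrt{n\ln\Lambda}\rfloor$. For $i=1,2$, choose a uniform center in $\F^{[n]\setminus J_i}$, and reveal $F$ on the $J_i$-subcubes whose index is within distance $\varrho$ of it. Let $\Xi$ consist of the centers and the revealed values. By Hoeffding's inequality, each point is revealed with probability at most $2\Lambda^{-450}$. Since $\sum_xH(F_x)\le Nh_2(w/N)\le(\Lambda+2)w$, condition~\eqref{eq:common} holds.

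Regard $F$ as a polynomial in the variables of $J_i$. The coefficient of a monomial of degree at least $v-\varrho$ has degree at most $\varrho$ in the other variables, so it is determined by its values on a Hamming ball of radius $\varrho$. Thus $\Xi$ determines the restriction $F_L$ to each $J_i$-subcube $L$ modulo $\RM(m,v-\varrho-1)$. By Lemma~\ref{lm:coset},
\begin{equation}\label{eq:lines}
\sum_{L\text{ a $J_i$-subcube}}H(F_L\mid\Xi)\le Cw\log\Lambda\qquad(i=1,2).
\end{equation}

Append to $\Xi$ an independent $\Lambda^{-1/2}$-sample $S$ of $\F^{J_1}$, which we identify with a subset of each $J_1$-subcube. For $x$ in the $J_1$-subcube $L$, define
\[
\pi_x=\PP(F_x=1\mid\Xi,F_{L\cap S}),\qquad B=\{x:\pi_x\ge2^{-\Lambda/10}\}.
\]
The chain rule gives
\[
H(F_L\mid\Xi)\ge\Lambda^{-1/2}\sum_{x\in L}H(F_x\mid\Xi,F_{(L\cap S)\setminus x})\ge\Lambda^{-1/2}\sum_{x\in L}\E h_2(\pi_x).
\]
Outside $B$ we have $h_2(\pi_x)\ge\pi_x\Lambda/10$. Hence, by~\eqref{eq:lines} with $i=1$,
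\[
\E|B|\le2^{\Lambda/10}w,\qquad\E|F\setminus B|\le Cw\Lambda^{-1/2}\log\Lambda .
\]
Given $\Xi$, the set $B\cap Q$ is determined by $F$ on those $J_2$-subcubes of $Q$ whose $J_1$-coordinate lies in $S$. By~\eqref{eq:lines} with $i=2$, the local cost is at most $C\Lambda^{-1/2}\log\Lambda\le\Lambda^{-1/3}$.

\emph{From stage $j$ to stage $j+1$.} Suppose that the local cost is at most $\theta$, where $\theta_*/2<\theta\le\Lambda^{-1/3}$. The hint then has cost at most $2\theta$. Let $u$ be its prediction, and let $g$ be given by Lemma~\ref{lm:test}(b). Choose $s$ with $\theta^{1/12}\le R_s\le5\theta^{1/12}$, and put
\[
\sigma=\theta^{1/24},\qquad\phi=\frac{R_s\log\Lambda}{\sigma}\le\frac1{\ln(e/R_s)} .
\]
Append to $\Xi$ a fresh $\sigma$-sample $S$ of $\F^{J_{j+1}}$. In each $J_{j+1}$-subcube $L$, let $G_L$ maximize $\phi|G|-r_s(G)$ over $G\subseteq B\cap L\cap S$, with ties broken by a fixed rule. Define $B'=\bigcup_L\overline{G_L}$.

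Inside a subcube of stage $j+1$, the set $B'$ depends only on $S$ and on the sets $B\cap Q$ for the stage-$j$ subcubes $Q$ in it whose $J_{j+1}$-coordinate lies in $S$. The new local cost is therefore at most $\sigma\theta=\theta^{25/24}$. Comparing $G_L$ with the empty set gives $r_s(G_L)\le\phi|G_L|$. So, by Lemma~\ref{lm:alg}(b),
\[
\E|B'|\le\frac{\phi\sigma}{R_s}\,\E|B|=(\log\Lambda)\,\E|B| .
\]

Next, let $T\subseteq B\cap L$ be chosen independently of $S$. Comparing $G_L$ with $G_L\cup(T\cap S)$ gives $|(T\cap S)\setminus G_L|\le r_s(T)/\phi$. Lemma~\ref{lm:sample} with $\epsilon=1/2$ then yields
\[
\E_S|T\setminus\overline{G_L}|\le\frac{6r_s(T)}{\phi\sigma}=\frac{6r_s(T)}{R_s\log\Lambda}.
\]
Apply this to $T=\{g>y\}\cap B\cap L$, sum over $L$, and integrate over $y$. Using $u\le g\le C_1u$ and Lemma~\ref{lm:alg}(b,c), we obtain
\[
\E|(F\cap B)\setminus B'|\le\frac6{R_s\log\Lambda}\Bigl(C_1R_sw+C\,\E\int_0^\infty\lambda(\{g>y\})\,dy\Bigr)\le\frac{Cw}{\log\Lambda}.
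\]

Since $(25/24)^{174}>3\cdot401$, the local cost falls to at most $\theta_*/2$ within $174$ such steps. At that point the hint has cost at most $\theta_*$, and
\[
\E|B|\le(\log\Lambda)^{174}2^{\Lambda/10}w\le2^{\Lambda/5}w,\qquad\E|F\setminus B|\le Cw/\log\Lambda .
\]
Its miss at level $2^{-\Lambda/4}$ is at most $(\E|F\setminus B|+2^{-\Lambda/4}\E|B|)/w\le1/8$.
\end{proof}

\subsection{Compressing a hint}

Once the cost is a small enough power of $1/\Lambda$, it can be reduced exponentially in a single step.

\begin{lemma}[Compression]\label{lm:compress}
Let $U$ be a hint of cost at most $\theta$, where $n^{-4}\le\theta\le\Lambda^{-400}$. Let $2^{-\Lambda}\le\tau\le1$, and put $q=\lfloor\theta^{-1/200}\rfloor$. There is a hint $U'$ of cost at most $2^{-q/2}$ whose miss at level $\tau/(4C_1)$ exceeds the miss of $U$ at level $\tau$ by at most $\theta^{1/100}$.
\end{lemma}

\begin{proof}
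Let $g$ be given by Lemma~\ref{lm:test}(b). By averaging, we can choose constants $\tau_i\in[2^{i-1}\tau,2^i\tau)$ for $0\le i\le\Lambda$ such that the sets $T_i=\{g>\tau_i\}$ satisfy
\begin{equation}\label{eq:levels}
\sum_i\tau_i\,\E\lambda(T_i)\le C\theta^{1/12}w,\qquad\sum_i\tau_i|T_i|\le4C_1w .
\end{equation}
Note that $\Lambda^2\le q\le n^{1/50}$. Fix disjoint sets $J_1,\dots,J_q\subseteq[n]$, each of size $m=\lfloor n/q\rfloor$. Let $S_j$ be independent $\frac12$-samples of $\F^{J_j}$, and put
\[
\Gamma_j=\{x:x_{J_l}\in S_l\text{ for all }l\le j\}.
\]
The new hint $U'$ consists of the samples and the sets $T_i\cap\Gamma_q$. Its cost is at most $(\Lambda+1)\,\E|\Gamma_q|/w=(\Lambda+1)2^{\Lambda-q}\le2^{-q/2}$.

We show that $U'$ nearly determines each $T=T_i$. Let $T'$ be a conditionally independent copy of $T$ given $U'$. Each of $T$ and $T'$, taken separately, is independent of the samples, and the two sets agree on $\Gamma_q$. Put
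\[
\delta_j=2^j\,\E|(T\setminus T')\cap\Gamma_j|,
\]
so that $\delta_q=0$ and $\delta_0=\E|T\setminus T'|$.

Set $\gamma=\theta^{1/48}$ and choose $s$ with $\gamma^2\le R_s\le5\gamma^2$. For a $J_j$-subcube $L$, let $\Delta_L$ be the maximum in Lemma~\ref{lm:sample} for the set $T\cap L$, the sample $S_j$ and $\epsilon=\gamma$. We use this maximum with $G=\overline{T'\cap L}$. By Lemma~\ref{lm:alg}(b), this closed set has at most $\mu(T'\cap L)/R_s$ points outside $T'$. Hence
\[
|(T\setminus T')\cap L|\le2|(T\setminus T')\cap L\cap S_j|+\gamma|T\cap L|+\Delta_L+\frac{\mu(T'\cap L)}{R_s}.
\]
Multiply by $2^{j-1}\one\{L\subseteq\Gamma_{j-1}\}$, sum over $L$, and take expectations. Each of the last three terms is independent of $S_1,\dots,S_{j-1}$. Lemmas~\ref{lm:sample} and~\ref{lm:alg}(b,c) therefore give
\[
\delta_{j-1}\le\delta_j+C\gamma\log(1/\gamma)\,\E|T|+C\gamma^{-2}\sqrt q\;\E\lambda(T).
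\]
Summing over $j$ and using~\eqref{eq:levels}, we find
\begin{equation}\label{eq:replica}
\sum_i\tau_i\,\E|T_i\setminus T_i'|\le Cq\bigl(\theta^{1/48}\log(1/\theta)+\sqrt q\,\theta^{1/24}\bigr)w\le\tfrac18\theta^{1/100}w .
\end{equation}

Put $p_{i,x}=\PP(x\in T_i\mid U')$, so that $\E|T_i\setminus T'_i|=\E\sum_xp_{i,x}(1-p_{i,x})$. The prediction of $U'$ is $u'_x=\E[u_x\mid U']\ge p_{i,x}\tau_i/C_1$, and its miss at level $\tau'=\tau/(4C_1)$ equals $w^{-1}\E\sum_xu_x\one\{u'_x<\tau'\}$.

Suppose that $u_x\ge\tau$ and $u'_x<\tau'$, and choose $i$ with $2^i\tau\le u_x<2^{i+1}\tau$. Then $x\in T_i$, $u_x\le4\tau_i$ and $p_{i,x}<1/2$. The miss thus increases by at most
\[
\frac1w\sum_i4\tau_i\,\E\sum_xp_{i,x}\one\{p_{i,x}<1/2\}\le\frac8w\sum_i\tau_i\,\E|T_i\setminus T_i'|,
\]
and~\eqref{eq:replica} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:sparse}]
Start from the hint of Lemma~\ref{lm:first}, and apply Lemma~\ref{lm:compress} until the cost is at most $n^{-4}$. Each application replaces the bound $\theta$ by $2^{-\lfloor\theta^{-1/200}\rfloor/2}$, so at most $C\log^*N$ applications are needed. If $K_0$ is large, then $(4C_1)^{C\log^*N}\le2^{\Lambda/4}$, so the level never drops below $2^{-\Lambda/2}$. The increments of the miss sum to at most $2\Lambda^{-4}\le1/8$.

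We obtain a hint of cost at most $n^{-4}$ whose miss at level $2^{-\Lambda/2}$ is at most $1/4$. Since $w/2<|F|\le w$, the set $B=\{u\ge2^{-\Lambda/2}\}$ satisfies
\[
|B|\le2^{-\Lambda/2}N,\qquad\E\sum_{x\in B}u_x\ge w/4 .
\]

Put $j=\lfloor\min(\Lambda/4,\sqrt n)\rfloor$ and $\gamma=cj/\sqrt n$, where $c\le1$ is the constant in Lemma~\ref{lm:alg}(d). Define
\[
\chi_x=\gamma\Bigl(\one\{x\in B\}-\frac1{8C_1}\Bigr).
\]
If $\sum_{x\in D}\chi_x>0$, then $|D|\le8C_1|B|\le2^{n-j}$, and hence $\lambda(D)\ge\gamma|D|\ge\sum_{x\in D}\chi_x$. Thus $\chi\in\mathcal P$. Lemma~\ref{lm:test}(a) with $\theta=n^{-4}$ gives
\[
\frac7{32}\gamma w\le\frac18\gamma w+2C_1w\,\frac{\log\Lambda}{\sqrt n},
\]
that is, $\min(\Lambda,\sqrt n)\le C\log\Lambda$. Since $\Lambda\le n$, this is false for large $\Lambda$. The contradiction proves the lemma.
\end{proof}

\subsection{The transition on the BSC}

\begin{proof}[Proof of Corollary~\ref{cor:bsc}]
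Since $\PB(p')\le1-\epsilon$, Wolfowitz's strong converse shows that the capacity of the $\mathrm{BSC}(p')$ is at least $R-O_\epsilon(N^{-1/2})$. The same holds for the $\mathrm{BSC}(p)$, so~\eqref{eq:gap} applies to it.

We first pass to the block-MAP output $\hat X$ on the $\mathrm{BSC}(p)$. Given $Y$, let $\beta$ be the posterior mass of the codewords other than $\hat X$ within distance $w_0/2$ of $\hat X$. No codeword has more mass than $\hat X$. So two posterior samples are distinct and both lie in this ball with probability at least $\beta^2$. By~\eqref{eq:gap},
\[
\PP(0<|X+\hat X|\le w_0/2)=\E\beta\le\sqrt{\PP(0<|F|\le w_0)}=o(1).
\]

Let $Z$ be the set of flipped positions, and define
\[
G=\max\Bigl\{\frac{|f\cap Z|}{|f|}:f\in\RM(n,v),\ |f|>w_0/2\Bigr\}.
\]
If $G>1/2$, then the decoder fails. If $|X+\hat X|>w_0/2$, then $G\ge1/2$. Hence $\PP_p(G\ge1/2)\ge\epsilon/2$ for large $N$, and $\PP_{p'}(G\le1/2)\ge\epsilon$.

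Resampling one position can lower $G$ only if that position lies in a maximizing $f$, and then by at most $1/|f|$. The Efron-Stein inequality~\cite{BLM} gives $\operatorname{Var}G\le2/w_0$ under either law. By Chebyshev's inequality,
\[
\E_pG\ge\frac12-\frac2{\sqrt{\epsilon w_0}},\qquad\E_{p'}G\le\frac12+\frac2{\sqrt{\epsilon w_0}}\le\frac34 .
\]
The noise at $p'$ is obtained from the noise at $p$ by flipping each remaining position with probability at least $p'-p$. Keeping the same $f$ shows that
\[
\E_{p'}G-\E_pG\ge(p'-p)(1-\E_pG)\ge(p'-p)/4 .
\]
Therefore $p'-p\le16/\sqrt{\epsilon w_0}$, which is the claim for a large enough $K$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For RM codes of constant rate on any BMS channel, the block-MAP error probability exceeds the bit-MAP error probability by at most a factor $2^{O(\log^*N)}$, up to an additive term $2^{-N^{1/2-o(1)}}$. The comparison holds inside the decoding transition, and it determines the width of that transition on the BSC up to the same factor.

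Two questions remain. First, one would like a constant factor in~\eqref{eq:main}, so that $\Pb\to0$ alone implies $\PB\to0$. We have not proved this. Our argument loses a constant factor in each of the $O(\log^*N)$ compressions, because Lemma~\ref{lm:test} estimates the effects of degrading and of improving the channel with different constants. Second, Corollary~\ref{cor:bsc} concerns only the width of the transition on the BSC. It does not locate the transition within $N^{-1/2+o(1)}$ of capacity.

\begin{thebibliography}{99}

\bibitem{KKMPSU}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed-Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{KKMPU}
S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, and R.~Urbanke, ``Comparing the bit-MAP and block-MAP decoding thresholds of Reed-Muller codes on BMS channels,'' in \emph{Proc. IEEE ISIT}, 2016.

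\bibitem{SS}
O.~Sberlo and A.~Shpilka, ``On the performance of Reed-Muller codes with respect to random errors and erasures,'' in \emph{Proc. SODA}, 2020.

\bibitem{HSS}
J.~H\k{a}z{\l}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. STOC}, 2021.

\bibitem{PSZ}
H.~D. Pfister, O.~Sprumont, and G.~Z\'emor, ``From bit to block: Decoding on erasure channels,'' arXiv:2501.05748, 2025.

\bibitem{RP}
G.~Reeves and H.~D. Pfister, ``Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{AS}
E.~Abbe and C.~Sandon, ``A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. FOCS}, 2023, arXiv:2304.02509.

\bibitem{Pf}
H.~D. Pfister, ``Yet another proof that Reed-Muller codes achieve capacity,'' arXiv:2612.50946, 2026.

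\bibitem{BEC}
``Optimal finite-length scaling for Reed-Muller codes on the BEC,'' arXiv:2612.22719, 2026.

\bibitem{HKOPU}
H.~Hassani, S.~Kudekar, O.~Ordentlich, Y.~Polyanskiy, and R.~Urbanke, ``Almost optimal scaling of Reed-Muller codes on BEC and BSC channels,'' in \emph{Proc. IEEE ISIT}, 2018.

\bibitem{NW}
Z.~Nie and A.~Y. Wang, ``Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry,'' \emph{J. Combin. Theory Ser. A}, vol.~134, 2015.

\bibitem{Wei}
V.~K. Wei, ``Generalized Hamming weights for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.

\bibitem{RU}
T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{Finner}
H.~Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' \emph{Ann. Probab.}, vol.~20, 1992.

\bibitem{KM}
J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory}. North-Holland, 1977.

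\bibitem{BMS}
J.~Balogh, R.~Morris, and W.~Samotij, ``Independent sets in hypergraphs,'' \emph{J. Amer. Math. Soc.}, vol.~28, 2015.

\bibitem{ST}
D.~Saxton and A.~Thomason, ``Hypergraph containers,'' \emph{Invent. Math.}, vol.~201, 2015.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in \emph{Combinatorial Structures and Their Applications}. Gordon and Breach, 1970.

\bibitem{Sam}
A.~Samorodnitsky, ``An improved bound on $\ell_q$ norms of noisy functions,'' arXiv:2010.02721, 2020.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\end{thebibliography}

\end{document}
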